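\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}[1][Proof]{\begin{proof}[#1]}{\end{proof}}

\title{Tree-width of a graph excluding a planar graph with few disjoint cycles as a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a planar graph $H$, let $f(H)$ be the least tree-width that forces $H$ as a minor. We prove that $f(H)\leq (c+2)^{O(1)}|V(H)|$ whenever $H$ has no $c+1$ disjoint cycles. This confirms a conjecture of Liu and Yoo, also proposed by Reed and Wood. We show that the coefficient must grow at least like $\log c$, which answers a question of Gollin, Hendrey, Oum, and Reed. We also prove that $f(H)=(1+o(1))|V(H)|$ for wheels $H$, for which the best previous leading coefficient was $\frac32$.
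\end{abstract}

\section{Introduction}

By the Grid Minor Theorem of Robertson and Seymour \cite{RS5}, excluding a planar graph $H$ as a minor bounds the tree-width. We write $f(H)$ for the least integer such that $H$ is a minor of all graphs of tree-width at least $f(H)$. Chekuri and Chuzhoy \cite{CC} proved that $f(H)$ is at most polynomial in $|V(H)|$. Up to logarithmic factors, the exponent was lowered to $9$ by Chuzhoy and Tan \cite{CT} and to $6$ in a recent preprint of Hajiaghayi \cite{Haj}. In the other direction, complete graphs show that $f(H)\geq |V(H)|-1$, and expanders of large girth show that $f(H)=\Omega(c\log c)$ if $H$ has $c$ disjoint cycles \cite{RST}.

Linear upper bounds are known for a few families. Equality $f(H)=|V(H)|-1$ holds for forests \cite{BRST} and cycles \cite{Bir}. Liu and Yoo \cite{LY} extended it to apex-forests, sharpening a bound of Leaf and Seymour \cite{LS}. They also proved $f(H)\leq\max\{\frac32|V(H)|-\frac92,|V(H)|-1\}$ for wheels, after earlier bounds with leading coefficients $36$ \cite{RT} and $2$ \cite{GHOR}. Gollin, Hendrey, Oum, and Reed \cite{GHOR} gave a linear bound for the subdivisions of any fixed planar graph. For disjoint unions of $c$ cycles, Joret and Micek \cite{JM} proved $f(H)=O(|V(H)|+c\log c)$, improving on \cite{GHOR,HLRW}.

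Liu and Yoo \cite[Conjecture 1.4]{LY} conjectured that there is a function $g$ with $f(H)\leq g(c)|V(H)|$ for all planar graphs $H$ with no $c+1$ disjoint cycles. They report that Reed and Wood made the same conjecture. To our knowledge it was open for every $c\geq1$. Our main result proves it with a polynomial $g$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $f(H)\leq (c+2)^C|V(H)|$ for every integer $c\geq0$ and every planar graph $H$ with no $c+1$ disjoint cycles.
\end{theorem}

In view of the theorem of Joret and Micek, one might hope that $c$ contributes only an additive term. This is not so.

\begin{theorem}\label{thm:lower}
There is a constant $\varepsilon>0$ such that if $c\geq2$, $t\geq3$, and $H$ is the disjoint union of $c$ copies of $K_{2,t}$, then $f(H)\geq\varepsilon|V(H)|\log c$.
\end{theorem}

It was asked in \cite{GHOR} whether $f(H)=O(n)$ for $n$-vertex planar graphs with $O(n/\log n)$ disjoint cycles. Theorem \ref{thm:lower} with $c=t$ gives a negative answer: these graphs have at most $\sqrt n$ disjoint cycles and satisfy $f(H)=\Omega(n\log n)$.

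Our last result determines the leading coefficient for wheels.

\begin{theorem}\label{thm:wheel}
If $H$ is a wheel, then $f(H)\leq |V(H)|+O(|V(H)|^{2/3})$.
\end{theorem}

The proofs use several known ideas. We grow forests across minimum separations as in \cite{BRST,Die95,LS,LY}. We work in the path-of-sets systems of \cite{CC} and build them by repeated splitting, as Chuzhoy \cite{Chu} does. Those constructions lose polylogarithmic factors in the tree-width, so Section \ref{sec:systems} gives one that does not. The choice between a spanning tree with many leaves and a long path of degree-two vertices appears in \cite{LS,CC}. The Two Paths Theorem is used in \cite{GHOR} to find a grid when cycles cannot be closed, and we use it similarly. In Sections \ref{sec:layers} and \ref{sec:ribbons} we embed certain trees with two apex vertices, called ribbons, in any graph of linear tree-width. Section \ref{sec:main} assembles $H$ from ribbons. Section \ref{sec:wheels} treats wheels and depends only on Section \ref{sec:prelim}.

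We do not settle the following two problems, the first of which is raised in \cite{LY}.

\begin{question}
Is $f(H)=|V(H)|-1$ for every wheel $H$? Can the coefficient in Theorem \ref{thm:main} be replaced by $O(\log(c+2))$?
\end{question}

A positive answer to the second would give the bound $O(k^2\log k)$ for the $k\times k$-grid suggested in \cite{RST}.

\section{Preliminaries}\label{sec:prelim}

A vertex set $D$ is \emph{connected} if it induces a connected subgraph, and $N(D)$ is the set of vertices outside $D$ with a neighbor in $D$. A \emph{model} of $H$ consists of disjoint connected \emph{branch sets}, one for each vertex of $H$, such that adjacent vertices have adjacent branch sets. An \emph{$A$--$B$ path} meets $A$ exactly in its first vertex and $B$ exactly in its last. A set $T$ is \emph{well-linked} if there are $|A|$ disjoint $A$--$B$ paths for all $A,B\subseteq T$ with $|A|=|B|$.

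Given disjoint paths in a connected graph, we can partition the vertex set into connected sets, each containing exactly one of the paths. We call these sets \emph{cells}. Contracting them and simplifying gives the \emph{cell graph}.

A \emph{haven of order $k$} in $G$ assigns to each $X\subseteq V(G)$ with $|X|<k$ the vertex set $\beta(X)$ of a component of $G-X$, so that any two of these sets intersect or are adjacent. Such a haven exists if and only if $G$ has tree-width at least $k-1$ \cite{ST}. Note that $X\subseteq X'$ implies $\beta(X')\subseteq\beta(X)$, and that $D=\beta(X)$ implies $\beta(N(D))=D$.

The \emph{rank} $\rho(Y)$ of a vertex set $Y$ is the least size of a set $X$ with $\beta(X)\cap Y=\emptyset$, or $k$ if there is no such set. A set $X$ with $|X|<k$ is \emph{tight} if $|X'|>|X|$ whenever $X'\neq X$ and $\beta(X')\subseteq\beta(X)$. In that case $X=N(\beta(X))$. The first four lemmas are standard in substance; the first is a version of the tangle matroid of \cite{RS10}.

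\begin{lemma}\label{lem:matroid}
For a haven of order $k$, the function $\min\{\rho,\lceil k/2\rceil-1\}$ is the rank function of a matroid on $V(G)$. Its independent sets are well-linked.
\end{lemma}

\begin{proof}
The function $\rho$ is monotone and $\rho(Y)\leq|Y|$. It suffices to check submodularity for sets $Y_1,Y_2$ of rank less than $k/2$. Let $X_i$ attain $\rho(Y_i)$ and let $D_i=\beta(X_i)$. The sets $X'=N(D_1\cap D_2)$ and $X''=N(D_1\cup D_2)$ lie in $X_1\cup X_2$, and $|X'|+|X''|\leq|X_1|+|X_2|$. Since $\beta(X_1\cup X_2)\subseteq D_1\cap D_2$, we have $\beta(X')\subseteq D_1\cap D_2$ and $\beta(X'')\subseteq D_1\cup D_2$. Hence $\rho(Y_1\cup Y_2)\leq|X'|$ and $\rho(Y_1\cap Y_2)\leq|X''|$.

Let $Y$ be independent, and suppose that $Z$ separates $A,B\subseteq Y$, where $|Z|<|A|=|B|$. By symmetry, $D=\beta(Y\cup Z)$ has no neighbor in $B-Z$. Then $N(D)\subseteq(Y-B)\cup Z$, so $\rho(Y)<|Y|$, a contradiction.
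\end{proof}

\begin{lemma}\label{lem:haven}
If $T\neq\emptyset$ is well-linked in $G$, then $G$ has a haven $\beta$ of order $\lceil|T|/3\rceil$ with $|T-\beta(X)|\leq|X|$ for all $X$. Any two values of $\beta$ intersect.
\end{lemma}

\begin{proof}
Let $|X|<|T|/3$. For every union $D$ of components of $G-X$, well-linkedness gives $|T\cap D|\leq|X|$ or $|T-D|\leq|X|$. Let $\beta(X)$ be a minimal union of the second kind. It is a single component, since otherwise $|T|\leq3|X|$. It contains more than half of $T$.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $\beta$ be a haven of order $k$.
\begin{enumerate}
\item If $\rho(Y)<k$, then there is a tight set $X$ with $|X|=\rho(Y)$ and $\beta(X)\cap Y=\emptyset$, together with $|X|$ disjoint $Y$--$X$ paths in $G-\beta(X)$.
\item Let $X$ be tight and $v\in\beta(X)$. Let $A,B\subseteq X$ be disjoint sets of size $s$, where $|X|+s<k$. Then there are $s$ disjoint $A$--$B$ paths whose interiors are nonempty and contained in $\beta(X)-\{v\}$.
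\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $X$ attaining $\rho(Y)$ with $\beta(X)$ minimal. Then $X$ is tight. Suppose that a set $Z$ with $|Z|<|X|$ separates $Y$ from $X$. Since $\beta(Z)$ meets $X\cup\beta(X)$, it misses $Y$, a contradiction. Menger's theorem gives the paths.

If (2) fails, then some set $Z$ with $v\in Z$ and $|Z|\leq s$ meets all $A$--$B$ paths with nonempty interior in $\beta(X)$. By symmetry, $D=\beta(X\cup Z)$ has no neighbor in $B-Z$. Then $|N(D)|\leq|X|$ and $D\subsetneq\beta(X)$, contrary to tightness.
\end{proof}

A \emph{rooted forest} has one root in each component.

\begin{lemma}\label{lem:grow}
Let $\beta$ be a haven of order $k$, and let $F$ be a rooted forest with fewer than $k$ vertices. Assign to the roots distinct vertices of $G$, forming a set $A$ with $\rho(A)=|A|$. Then there are a tight set $X$ of size $|V(F)|$ and a model of $F$ in $G-\beta(X)$ such that every branch set contains exactly one vertex of $X$, and the branch set of each root contains its assigned vertex.
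\end{lemma}

\begin{proof}
If all vertices are roots, apply Lemma \ref{lem:tight}(1) to $A$. Otherwise let $y$ be a non-root leaf with neighbor $x$, and take a tight set $X$ and a model for $F-y$ by induction. The vertex of $X$ in the branch set of $x$ has a neighbor $v\in\beta(X)$. Give $y$ the branch set $\{v\}$. By tightness, $Y=(V(G)-\beta(X))\cup\{v\}$ has rank $|X|+1$. Lemma \ref{lem:tight}(1) gives a tight set $X'\subseteq X\cup\beta(X)$ and $|X|+1$ disjoint $Y$--$X'$ paths. They start in $X\cup\{v\}$, and we extend the branch sets along them.
\end{proof}

\begin{lemma}\label{lem:marked}
A tree of maximum degree at most $7$ with $x$ marked vertices has at least $(x-2)/15$ disjoint subtrees, each containing at least three marked vertices.
\end{lemma}

\begin{proof}
Root the tree. Repeatedly take a lowest vertex whose subtree has at least three marked vertices, and remove this subtree. Each step removes at most $15$ marked vertices.
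\end{proof}

We use the Two Paths Theorem \cite{Sey,Tho} in Thomassen's form. Let $\ell,t,r,b$ be distinct vertices of a graph $G$ in which every $\ell$--$r$ path meets every $t$--$b$ path. Then there is a plane graph $G_0$ on a subset of $V(G)$, with outer cycle $\ell trb$ and triangular inner faces, and a partition of $V(G)-V(G_0)$ into possibly empty sets $A_\Delta$ indexed by the inner faces, such that each edge of $G$ lies in $G_0$ or has both ends in some $A_\Delta\cup V(\Delta)$.

\begin{lemma}\label{lem:grid}
Let $m,m'\geq2$, let $K$ be a graph, and let $L,R,A,B\subseteq V(K)$. Suppose that $K$ has $3m$ disjoint $L$--$R$ paths and $3m'$ disjoint $A$--$B$ paths, and that every $L$--$R$ path meets every $A$--$B$ path. Then $K$ has a model of the grid with $m$ rows and $m'$ columns in which the first branch set of each row meets $L$ and the last meets $R$.
\end{lemma}

\begin{proof}
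Add vertices $\ell,r,t,b$ with neighborhoods $L,R,A,B$, and apply the Two Paths Theorem. No inner face contains both $\ell$ and $r$, as otherwise $\{\ell,r\}$ separates $t$ from $b$. Likewise none contains both $t$ and $b$. In each $A_\Delta$, contract every component to a vertex, and keep one of these vertices for each inclusionwise maximal neighborhood. The resulting minor can be drawn in a disc with $\ell,t,r,b$ on the boundary in this order.

The given $L$--$R$ paths yield $3m$ paths from $\ell$ to $r$ in this minor that avoid $t$ and $b$. Two of them can share an internal vertex only if it is a contracted vertex that is next to $\ell$ on both or next to $r$ on both. Such a vertex has degree three, so each path conflicts with at most two others. Hence there are $m$ internally disjoint $\ell$--$r$ paths avoiding $t$ and $b$, called rows. Similarly there are $m'$ internally disjoint $t$--$b$ paths avoiding $\ell$ and $r$, called columns. Choose rows and columns whose union has as few edges as possible. Number the rows $P_1,\dots,P_m$ from top to bottom, and put $P_0=t$ and $P_{m+1}=b$.

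A \emph{step} is a nontrivial subpath of a column that has its ends, but no edge or internal vertex, in $\bigcup_iP_i$. No step has both ends on one row, since rerouting the row along it would shrink the union. So each step joins consecutive $P_i$.

Suppose that some column $Q$ steps from $x\in P_{i-1}$ to $P_i$ and next steps back to $y\in P_{i-1}$, and choose such a configuration with $i$ minimum. The cycle $xQy\cup xP_{i-1}y$ bounds a disc that meets $P_i$ only in $Q$. So no other column has a step from $xP_{i-1}y$ to $P_i$. Another column meeting $xP_{i-1}y$ would therefore arrive from $P_{i-2}$ and return there, contrary to the choice of $i$. Thus we can reroute $Q$ along $xP_{i-1}y$ and shrink the union, a contradiction.

It follows that each row meets each column in a single path. By planarity, the columns occur in the same order on all rows. This gives the required model.
\end{proof}

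\section{Path-of-sets systems}\label{sec:systems}

Our aim is to split a graph with a well-linked set into disjoint subgraphs with well-linked sets, losing only a constant factor. We begin by passing to a minimal graph.

\begin{lemma}\label{lem:minimal}
Let $T$ be well-linked in $G$ but not in $G-v$ for any $v\notin T$. Then $\rho(T)\geq k/2$ for every haven of order $k$ in $G$. In particular, $G$ has tree-width less than $2|T|$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lem:tight}(1) gives a tight set $X$ with $|X|<k/2$ and $T\cap\beta(X)=\emptyset$. Let $v\in\beta(X)$. Consider $|A|$ disjoint paths directed from $A\subseteq T$ to $B\subseteq T$, where $|A|=|B|$. Take their maximal nontrivial subpaths in which every edge has an end in $\beta(X)$. These subpaths are disjoint and run from a set $A'\subseteq X$ to a disjoint set $B'\subseteq X$. Replace them by the $A'$--$B'$ paths from Lemma \ref{lem:tight}(2). The result consists of $|A|$ disjoint $A$--$B$ paths and possibly some cycles, and it avoids $v$. So $T$ is well-linked in $G-v$, a contradiction.
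\end{proof}

The next lemma uses this upper bound on tree-width to find a subgraph with large tree-width and small boundary. The method of merging parts and splitting them again more cheaply is in the spirit of \cite{CC}. For $F\subseteq E(G)$, let $V(F)$ be the set of ends of edges of $F$. Let $\partial F$ consist of the vertices of $V(F)$ that lie in $T$ or are incident with an edge outside $F$. Put $\delta=10^{-8}$.

\begin{lemma}\label{lem:core}
Let $T$ be well-linked in $G$, with $w=|T|\geq1/\delta$. If $G$ has tree-width less than $2w$, then some $F\subseteq E(G)$ with $|\partial F|\leq w/12$ forms a graph of tree-width at least $\delta w$.
\end{lemma}

\begin{proof}
Suppose not, and let $b=w/24$. A partition of an edge set $E$ is \emph{admissible} if $|\partial F|\leq b$ for every part $F$. Its \emph{cost} is $\sum_F|V(F)|-|V(E)|$.

Branch-width is at most tree-width plus one \cite{RS10}. So $E(G)$ can be split in two recursively, down to single edges, in such a way that $|V(E)\cap V(E(G)-E)|\leq2w$ for every set $E$ that arises.

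\begin{claim}\label{cl:cost}
Every such set $E$ has an admissible partition of cost less than $w/3$.
\end{claim}

\begin{subproof}[Proof of Claim \ref{cl:cost}]
This is clear for a single edge. Otherwise, by induction, the partitions of the two halves of $E$ form an admissible partition of cost less than $2w/3+2w$. Choose an admissible partition of $E$ of minimum cost $\sigma<3w$, and subject to this with the fewest parts. Suppose that $\sigma\geq w/3$.

A vertex in $d\geq2$ parts contributes $d\leq2(d-1)$ to $\sum_F|\partial F|$. Hence $\sum_F|\partial F|\leq2\sigma+|\partial E|\leq9w$. At most one part has $|\partial F|\leq b/2$, since two such parts could be merged. So there are at most $433$ parts, and some two share at least $\sigma/\binom{433}{2}>42\delta w$ vertices. Merging them into a set $F$ lowers the cost by more than $42\delta w$.

Since $|\partial F|\leq2b$, the graph formed by $F$ has tree-width less than $\delta w$. So it has a set $Z$, the union of at most three bags, such that $|Z|\leq6\delta w$ and each component left after deleting $Z$ contains at most $|\partial F|/4\leq b/2$ vertices of $\partial F$. Greedily gather these components into at most eight groups, each containing at most $b/2$ vertices of $\partial F$. Partition $F$ according to the groups, putting the edges within $Z$ in the first part. Each new part has boundary of size at most $b/2+|Z|\leq b$, and the cost rises by at most $7|Z|\leq42\delta w$. This contradicts the minimality of $\sigma$.
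\end{subproof}

Apply Claim \ref{cl:cost} to $E(G)$. The set $X$ of vertices lying in at least two parts has size less than $w/3$. By Lemma \ref{lem:haven}, some component of $G-X$ contains more than $2w/3$ vertices of $T$. All its edges lie in one part, contrary to admissibility.
\end{proof}

\begin{lemma}\label{lem:one}
There is a constant $C'$ with the following property. Let $s\geq1$, and let $T_1,T_2$ be disjoint sets with $|T_1|=|T_2|\geq C's$ whose union is well-linked in $G$. Then there are disjoint subgraphs $G_0,G_1$ and disjoint sets $U\subseteq V(G_1)$, $U'\subseteq V(G_0)$, and $T_i'\subseteq T_i\cap V(G_0)$ for $i=1,2$, all of size $s$, such that $U$ is well-linked in $G_1$, the set $U'\cup T_1'\cup T_2'$ is well-linked in $G_0$, and $G$ has a perfect matching between $U$ and $U'$.
\end{lemma}

\begin{proof}
Let $T=T_1\cup T_2$ and $w=|T|$. By deleting vertices, we may assume that Lemma \ref{lem:minimal} applies. Take $\beta$ from Lemma \ref{lem:haven} and $F$ from Lemma \ref{lem:core}. The set $\beta(\partial F)$ contains a vertex of $T-\partial F$, so it misses $V(F)$. Lemma \ref{lem:tight}(1) gives a tight set $X$ with $|X|\leq w/12$ such that $D=\beta(X)$ misses $V(F)$. Let $G_0=G[D]$ and $G_1=G-D$.

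The graph $G_1$ has a haven $\beta_1$ of order $k=\lceil\delta w\rceil$. We show that $X$ has rank at least $k/4$ for $\beta_1$. Suppose that $|Z|<k/4$ and $\beta_1(Z)\cap X=\emptyset$. Then $\beta_1(Z)$ is a component of $G-Z$. It is not $\beta(Z)$, which meets $D$, so it contains at most $|Z|$ vertices of $T$. Extend $\beta_1$ to a haven of order $k$ in $G$ by assigning to $Y$ the component of $G-Y$ containing $\beta_1(Y-D)$. The set $Z\cup(T\cap\beta_1(Z))$ shows that $T$ has rank less than $k/2$ for this haven, contrary to Lemma \ref{lem:minimal}. So, if $C'$ is large, Lemma \ref{lem:matroid} gives a set $U\subseteq X$ of size $s$ that is well-linked in $G_1$.

The rule $\beta_0(Z)=\beta(X\cup Z)$ defines a haven of order at least $w/4$ in $G_0$. For each $A\subseteq U$, the set $N(A)\cap D$ has rank at least $|A|$ for $\beta_0$. Indeed, if $\beta_0(Z)$ misses it, then $N(\beta_0(Z))\subseteq(X-A)\cup Z$, and tightness gives $|Z|\geq|A|$. Rado's theorem \cite{Rado} says that a family of sets in a matroid has an independent transversal if the union of any $j$ of them has rank at least $j$. So $U$ can be matched to an independent set $U'$ of the matroid of $\beta_0$. Every value of $\beta_0$ meets both $T_1$ and $T_2$, so $T_1\cap D$ and $T_2\cap D$ both span this matroid. We can therefore extend $U'$ to an independent set by adding $s$ vertices of $T_1$ and then $s$ vertices of $T_2$. Lemma \ref{lem:matroid} completes the proof.
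\end{proof}

An \emph{$s$-split} of $(G,T)$ consists of disjoint subgraphs $G_0,G_1,G_2$ and disjoint sets $T_0\subseteq T\cap V(G_0)$, $U_i\subseteq V(G_i)$, and $U_i'\subseteq V(G_0)$ for $i=1,2$, all of size $s$, such that
\begin{itemize}
\item $U_i$ is well-linked in $G_i$ and is joined to $U_i'$ by a perfect matching, and
\item $T_0\cup U_1'\cup U_2'$ is well-linked in $G_0$.
\end{itemize}

\begin{lemma}\label{lem:split}
There is an integer $C_0$ such that $(G,T)$ has an $s$-split whenever $T$ is well-linked in $G$ and $|T|\geq C_0s$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:one} to two equal disjoint subsets of $T$, with $\lceil C's\rceil$ in place of $s$. Apply it again in the resulting graph $G_0$ to $U'$ and $T_1'$, and shrink $U$ to the vertices matched with what remains of $U'$.
\end{proof}

We also need a rerouting lemma, similar to one of Conforti, Hassin, and Ravi \cite{CHR}.

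\begin{lemma}\label{lem:reroute}
Let $A,B$ be disjoint sets joined by $t$ disjoint paths, and let $(P_x:x\in A\cup B)$ be disjoint paths such that $P_x$ starts at $x$. Then there are $t$ disjoint $A$--$B$ paths that avoid $P_x$ for every $x$ that is not one of their $2t$ ends.
\end{lemma}

\begin{proof}
Suppose that we have $j<t$ such paths, with set of ends $E$. Contract $P_x$ to $x$ for every $x\notin E$. A set of $j$ vertices separating $A$ from $B$ in the new graph lies on our $j$ paths, so it contains no contracted vertex. It would then separate $A$ from $B$ in the original graph, which is impossible. By the augmenting form of Menger's theorem \cite[Section 3.3]{Die}, the new graph has $j+1$ disjoint $A$--$B$ paths whose ends include $E$. Their only contracted vertices are the two new ends, which we expand.
\end{proof}

A \emph{layer} of \emph{width} $W$ is a triple $(S,L,R)$, where $S$ is a connected graph and $L,R$ are disjoint sets of size $W$ whose union is well-linked in $S$. A \emph{path-of-sets system} of length $\ell$ and width $W$ \emph{anchored at $T$} consists of disjoint layers $(S_i,L_i,R_i)$ of width $W$ in $G$, for $1\leq i\leq\ell$, and the following disjoint paths:
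\begin{itemize}
\item for each $i<\ell$, $W$ paths from $R_i$ to $L_{i+1}$, meeting the layers only in their ends;
\item $2W$ \emph{anchors} from $L_1\cup R_\ell$ to $T$, meeting the layers only in their first vertices.
\end{itemize}

\begin{theorem}\label{thm:system}
There is an integer $\kappa$ such that if $T$ is well-linked in $G$ and $|T|\geq(2\ell)^\kappa W$, then $G$ has a path-of-sets system of length $\ell$ and width $W$ anchored at $T$.
\end{theorem}

\begin{proof}
We can shorten a system by running anchors through its last layer. So it suffices to show that $|T|\geq2(32C_0)^dW$ is enough for length $2^d$. For $d=0$, take the component containing $T$, with trivial anchors.

For $d\geq1$, take an $s$-split with $s=64(32C_0)^{d-1}W$. By induction, $G_i$ has a system of length $2^{d-1}$ and width $8W$ anchored at $U_i$, for $i=1,2$. Continue its anchors along the matching. Those from its two ends arrive at sets $A_i,B_i\subseteq U_i'$ of size $8W$. Take $32W$ disjoint paths in $G_0$ from these four sets to $T_0$. Lemma \ref{lem:reroute} gives $4W$ disjoint paths in $G_0$ from $A_1\cup B_1$ to $A_2\cup B_2$ that leave intact at least $4W$ of the paths to $T_0$ from each of the four sets. By symmetry, $W$ of the new paths join $B_1$ to $A_2$. Use them to concatenate the two systems, and use intact paths from $A_1$ and $B_2$ to complete the anchors. Finally, discard surplus paths.
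\end{proof}

\section{Layers}\label{sec:layers}

We will often extend a family of disjoint paths, called \emph{wires}, through a system one layer at a time. If the wires have reached $L_i$, then by well-linkedness they can be continued through $S_i$ to any prescribed subset of $L_{i+1}$ of the right size. We have no control over which wire arrives at which vertex.

\begin{lemma}\label{lem:layer}
Let $(S,L,R)$ be a layer of width $W\geq3$.
\begin{enumerate}
\item Let $F$ be a rooted forest with at most $W/3$ vertices, whose roots are assigned distinct vertices of $L$. Then $S$ has a model of $F$ in which every branch set meets $R$ and the branch set of each root contains its assigned vertex.
\item $S$ has a connected subgraph of maximum degree at most $5$ that contains $\lfloor W/3\rfloor$ disjoint $L$--$R$ paths.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the haven given by Lemma \ref{lem:haven} for $L\cup R$. The set of assigned vertices has rank equal to its size, so Lemma \ref{lem:grow} gives a model and a tight set $X$. It suffices to find $|X|$ disjoint $X$--$R$ paths in $S[X\cup\beta(X)]$. Suppose that a set $Z$ with $|Z|<|X|$ meets all such paths. Since $D=\beta(X\cup Z)$ meets $R$, it has no neighbor in $X-Z$. Then $N(D)\subseteq Z$, contrary to tightness.

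For (2), apply (1) to a path on $\lfloor W/3\rfloor$ vertices. Take a path through the branch sets in order, and join it to $R$ within each branch set. This gives a tree of maximum degree at most $3$ containing $\lfloor W/3\rfloor$ vertices of $R$. Add disjoint $L$--$R$ paths ending at these vertices.
\end{proof}

An \emph{$h$-comb} in a layer consists of $h$ disjoint $L$--$R$ paths, a tree disjoint from them called the \emph{hub}, and an edge from the hub to each path, such that the hub together with these edges has maximum degree at most $7$. An \emph{$m$-patch} is a model of the $m\times m$-grid in which the first branch set of each row meets $L$ and the last meets $R$.

We use a theorem of Bankevich and Karpov \cite{BK}: a connected graph with at least two vertices, $s$ of which have degree other than two, has a spanning tree with at least $(s-2)/4+2$ leaves.

\begin{lemma}\label{lem:dichotomy}
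Let $h\geq1$ and $m\geq2$. Every layer of width at least $1000hm$ contains an $h$-comb or $h$ disjoint $m$-patches.
\end{lemma}

\begin{proof}
Suppose that there is no $h$-comb. Take the subgraph $J$ and the paths from Lemma \ref{lem:layer}(2), partition $J$ into cells, and let $\Theta$ be a spanning tree of the cell graph. Then $\Theta$ has fewer than $h$ leaves. Otherwise the union of the non-leaf cells, extended within each leaf cell to a neighbor of its path, gives the hub of an $h$-comb.

So $\Theta$ has fewer than $2h$ vertices of degree other than two, and the remaining vertices form fewer than $2h$ paths. Let $k=3m+2\leq5m$. Since $|V(\Theta)|\geq333hm$, there are $12h$ disjoint paths in $\Theta$ with $4k$ vertices each. Call $6h$ of them \emph{intervals}. Each cell contains a vertex of $L$. By well-linkedness, there are disjoint paths, one starting in each of the middle $2k$ cells of each interval, that all end in cells outside the intervals. Add them to $J$ to obtain a connected graph $J'$ of maximum degree at most $7$, and extend the cells to a partition of $J'$.

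As before, every spanning tree of the new cell graph has fewer than $h$ leaves. So fewer than $4h$ of its vertices have degree other than two, and at least $2h$ intervals consist of vertices of degree two. The $2k$ added paths starting in such an interval must leave it through its ends. Hence at least $k$ of them traverse the same end segment $B_1,\dots,B_k$ of the interval. The connected graph $K=J'[B_2\cup\dots\cup B_{k-1}]$ then contains $3m$ disjoint $L$--$R$ paths and $3m$ disjoint paths from $N_{J'}(B_1)$ to $N_{J'}(B_k)$.

If Lemma \ref{lem:grid} applies to $h$ of these graphs $K$, we have the patches. Otherwise, $h$ of them contain an $L$--$R$ path $P_K$ and a disjoint path $Q_K$ from $N_{J'}(B_1)$ to $N_{J'}(B_k)$. The cells outside these $h$ graphs, together with the paths $Q_K$, form a connected set in $J'$. Extending it within each $K$ to a neighbor of $P_K$ gives an $h$-comb, a contradiction.
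\end{proof}

The last lemma of this section joins many disjoint paths into one without losing any.

\begin{lemma}\label{lem:thread}
There is an integer $C_1$ with the following property. If $p\geq1$ and $T$ is well-linked in $G$ with $|T|\geq C_1p$, then there is a set $T'\subseteq T$ of size $2p$ such that for every nonempty matching $M$ of new edges with ends in $T'$, some path in $G+M$ contains all edges of $M$.
\end{lemma}

\begin{proof}
Choose an integer $r\geq1$ with $(44/45)^r(4r+4)^\kappa\leq1$, and let $C_1=12(4r+4)^\kappa$. We use induction on $p$. Take a system of length $2r+2$ and width $12p$ anchored at $T$. Let $T'$ consist of the last vertices of $2p$ anchors from $L_1$. Given $M$, extend its edges along the anchors. We obtain at most $p$ disjoint paths that cover $M$ and have their ends in $L_1$.

Suppose that we have $q$ such paths, where $2\leq q\leq p$, whose ends have just reached $L_{2i-1}$. We use two layers to reduce their number. By Lemma \ref{lem:layer}(2), $S_{2i}$ contains a tree $J$ of maximum degree at most $5$ that includes $4p$ disjoint $L_{2i}$--$R_{2i}$ paths, called tracks. Take $J$ minimal. When all tracks are contracted, every leaf is a track, so at least half of the tracks have degree at most two. Choose $2q$ of these, and continue our $2q$ ends through $S_{2i-1}$ to them.

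Now contract only the chosen tracks in $J$, and mark them. Lemma \ref{lem:marked} gives at least $(2q-2)/15\geq q/15$ disjoint subtrees with at least three marked vertices each. Each subtree contains a path that has no marked internal vertex and joins marked vertices belonging to two different ones of our $q$ paths. These connections form a multigraph of maximum degree at most two on the $q$ paths, so at least $q/45$ of them form a matching. Use them to merge pairs of paths, and continue all other ends along their tracks to $L_{2i+1}$. At most $44q/45$ paths remain.

We are done if only one path remains at some point. Otherwise, after $r$ rounds, the number of paths is at most $p'=\lfloor(44/45)^rp\rfloor$, where $2\leq p'<p$. Since $C_1p'\leq12p$, the inductive hypothesis applies to $L_{2r+2}$ in $S_{2r+2}$. Continue the ends through $S_{2r+1}$ into the set that it provides, and regard our paths as the new edges.
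\end{proof}

\section{Ribbons}\label{sec:ribbons}

Let $F$ be a tree and let $P$ be a path in $F$, called the \emph{spine}. The components of $F-V(P)$ are the \emph{branches}, and each is given a color $a$ or $b$. A \emph{ribbon} of \emph{order} $|V(F)|$ is obtained by adding four \emph{terminals} $a,b,u,v$ to $F$. The terminal $u$ is adjacent to the first vertex of $P$, and $v$ to the last. Each of $a$ and $b$ is adjacent to all vertices of $P$ and all vertices in branches of its own color. A model of a ribbon is \emph{rooted at $T$} if the branch set of each terminal meets $T$.

\begin{theorem}\label{thm:ribbon}
There is an integer $C_2$ with the following property. Let $n\geq2$, let $G$ have no $n\times n$-grid minor, and let $T$ be well-linked in $G$ with $|T|\geq C_2n$. Then every ribbon of order at most $n$ has a model in $G$ rooted at $T$.
\end{theorem}

If the layers have large combs, their hubs can serve as the terminals. Otherwise we have large patches. We then string the patches together, draw the spine and the small branches in them, and grow the large branches in a separate layer.

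\begin{proof}
Let $W=10^8n$. Take an $s$-split of $(G,T)$ with $s=\max\{64^\kappa,C_1\}W$, and in $G_1$ take a system of length $32$ and width $W$ anchored at $U_1$. Let $h$ be the largest integer such that every layer has an $h$-comb. By Lemma \ref{lem:dichotomy} with $m=n$, we have $h\geq10^4$.

First suppose that $h\geq n+4$. By Lemma \ref{lem:layer}(1), $S_1$ has a model of the tree of the ribbon and four isolated vertices in which every branch set meets $R_1$. Extend each branch set by a wire that follows a path of an $h$-comb in each of $S_3,S_5,S_7,S_9$. Now all four hubs are adjacent to all branch sets. Continue the wires of the four isolated vertices to $R_{32}$, along anchors, and through $G_0$ to $T_0$. Adding one of these wires to each hub gives the branch sets of the terminals.

So assume that $h<n+4$. Reversing the system if necessary, we may assume that $S_i$ has no $(h+1)$-comb for some $i\leq16$. Let $z=\lceil10^4n/h\rceil$ and $g=\lfloor h/4\rfloor$. As $W\geq1000(h+1)(2z+1)$, Lemma \ref{lem:dichotomy} gives $g$ disjoint $(2z+1)$-patches in $S_i$. Number their rows from $-z$ to $z$. From each patch we start five wires, regarded as disjoint from the patch. The \emph{left wire} leaves the first branch set of row $0$. The \emph{spine wire}, \emph{root wire}, \emph{$a$-wire}, and \emph{$b$-wire} leave the last branch sets of rows $0$, $1$, $z$, and $-z$, respectively.

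Let $T'\subseteq U_2$ be given by Lemma \ref{lem:thread} in $G_2$ with $p=g$. Run the left wires back to $U_1$ and into $G_0$. Continue four of them to $T_0$, and the others through $U_2'$ to $T'$. The four patches whose left wires reach $T_0$ are \emph{relays}.

Run the other $4g\leq h$ wires onto paths of an $h$-comb in $S_{i+2}$. Apply Lemma \ref{lem:marked} to the hub together with its edges to the spine wires of the $g-4$ non-relays. This joins at least $(g-6)/15$ pairs of these wires by disjoint paths through the hub. All spine wires stop here. Continue the root wires, $a$-wires, and $b$-wires along $h$-combs in $S_{i+4},S_{i+6},S_{i+8},S_{i+10}$, and end them in $L_{i+11}$. To each of the hubs of these four combs add one relay with its left wire and root wire. We obtain disjoint connected sets $Q_a,Q_b,Q_u,Q_v$. Each meets $T$ and is adjacent to the root wire, $a$-wire, and $b$-wire of every non-relay.

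Each joined pair of spine wires gives a route between two vertices of $T'$ that traverses row $0$ of two patches. By Lemma \ref{lem:thread}, these routes can be joined into one in $G_2$. Thus we have a sequence of at least $2(g-6)/15\geq h/40$ patches whose middle rows are joined end to end by disjoint paths.

We next cut the ribbon into pieces. By splitting spine vertices into paths, we may assume that each spine vertex has at most one branch. The tree now has at most $2n$ vertices, and contraction recovers the original ribbon. A branch is \emph{large} if it has at least $z$ vertices, so there are at most $n/z$ large branches. Each spine vertex with a large branch forms a \emph{special segment} on its own, as do $u$ and $v$. Cut the rest of the spine greedily into subpaths that, together with their branches, have at most $z$ vertices. These are the \emph{ordinary segments}. Two consecutive ordinary segments have more than $z$ vertices in total, so there are at most $6n/z+3$ segments. Since
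\[
20(6n/z+3)\leq 0.012h+60\leq h/40,
\]
we can take twenty copies of the ribbon and assign their segments, in order, to consecutive patches of our sequence. Root each large branch at the neighbor of its spine vertex, and give it the root wire of the patch of that spine vertex. One copy will be embedded, and the other nineteen will supply its connections to $Q_a$ and $Q_b$.

\begin{claim}\label{cl:large}
For some copy, the large branches have disjoint models in which the branch set of each root contains its root wire. Moreover, $Q_a$ and $Q_b$ can be enlarged to disjoint connected sets, disjoint from these models, so that each is adjacent to all branch sets in the large branches of its color. The enlargements use only root wires of other copies and the part of the system from $S_{i+11}$ to $S_{i+13}$. Apart from their root wires, the models also lie in this part.
\end{claim}

\begin{subproof}[Proof of Claim \ref{cl:large}]
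We may assume that there is a large branch. Let $F^*$ be the forest of the large branches of all twenty copies. By Lemma \ref{lem:layer}(1), it has a model in $S_{i+11}$ in which every branch set meets $R_{i+11}$ and each root receives the end of its root wire. Add the root wires to these branch sets. Extend each branch set up to, but not including, its own vertex of $L_{i+12}$. Link these vertices to $R_{i+12}$ by disjoint paths, and partition $S_{i+12}$ into the corresponding cells $B_x$, for $x\in V(F^*)$. So $B_x$ meets $R_{i+12}$ and is adjacent to the branch set of $x$. Let $\Theta$ be a rooted spanning tree of the cell graph, viewed as a tree on $V(F^*)$.

Two vertices of $F^*$ are in the same \emph{class} if they belong to the same copy and have the same color. An edge of $\Theta$ is \emph{mixed} if its ends are in different classes. Let $e$ be the number of mixed edges, so $e\geq19$. Choose a copy incident with at most $e/10$ mixed edges. After the mixed edges are deleted, the vertices of this copy form at most $e/10+1$ components of $\Theta$. Call the union of the cells of such a component a \emph{piece}. Each piece is connected and has a color.

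Recolor every class of the other copies with $a$ or $b$, independently and uniformly at random. For some outcome, at least $9e/20$ edges of $\Theta$ avoid the chosen copy and have ends of different new colors. For at least half of these edges, the depths of their lower ends have the same parity. Call these lower ends \emph{donors}. There are at least $9e/40\geq e/10+1$ donors, and the parent of a donor is not a donor.

Add the model of each large branch of the other copies to $Q_a$ or $Q_b$ according to its new color. Its root wire keeps this set connected. Do the same with the cells of all non-donors of the other copies. The cell of a donor $x$ is adjacent to the branch set of $x$ and to the cell of the parent of $x$. So it is now adjacent to both $Q_a$ and $Q_b$.

By well-linkedness of $L_{i+13}$, the pieces can be joined to distinct donor cells by disjoint paths through $S_{i+13}$. Add each piece, with its path and its donor cell, to $Q_a$ or $Q_b$ according to the color of the piece. This proves the claim.
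\end{subproof}

It remains to draw the segments of the chosen copy. The vertex of a special segment receives its whole patch. If it is $u$ or $v$, it also receives the root wire and $Q_u$ or $Q_v$, respectively. Otherwise we add the $a$-wire and $b$-wire of the patch to $Q_a$ and $Q_b$.

For an ordinary segment, add row $z$ and the $a$-wire to $Q_a$, and add row $-z$ and the $b$-wire to $Q_b$. List the spine vertices of the segment in order, each followed by its branch in depth-first preorder. Give the listed vertices consecutive columns, starting on the side where our sequence enters the patch. A spine vertex receives its column strictly between rows $-z$ and $z$. It also receives row $0$ from its column until just before the next spine vertex, or to the end of the row. A vertex in a branch of color $a$, at distance $d\leq z-1$ from the spine, receives its column from row $d$ to row $z-1$. If it has children, it also receives row $d$ from its column to that of its last child. Branches of color $b$ are drawn in the same way in the negative rows.

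These sets are disjoint, because a horizontal part meets only the columns of its own vertex and of descendants, and the descendants are drawn farther from row $0$. Each branch vertex is adjacent to its parent and to the correct one of $Q_a,Q_b$, and each spine vertex is adjacent to both. Finally, add the path between two consecutive patches to the branch set at which it starts. This is the required model.
\end{proof}

\section{Planar graphs with few disjoint cycles}\label{sec:main}

\begin{lemma}\label{lem:decompose}
Let $H$ be a planar graph with at least two vertices and no $c+1$ disjoint cycles. For some $N\leq(c+2)^{O(1)}$, the graph $H$ is a subgraph of a graph obtained from $K_N$ and $N$ disjoint ribbons, each of order at most $|V(H)|$, by identifying each terminal with some vertex of $K_N$.
\end{lemma}

\begin{proof}
By the Erd\H{o}s--P\'osa theorem \cite{EP}, there is a set $A_0$ of size $O((c+2)\log(c+2))$ such that $F=H-A_0$ is a forest. We may assume that $|A_0|\geq2$. As $H$ has no $K_{3,3}$ minor, no three disjoint subtrees of $F$ are all adjacent to the same three vertices of $A_0$. For subtrees of a forest, the packing and covering numbers are equal. So there is a set $Z_1\subseteq V(F)$ of size at most $2\binom{|A_0|}{3}$ such that every component of $F-Z_1$ has at most two neighbors in $A_0$.

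\begin{claim}\label{cl:spine}
If $K$ is a subtree of $F$ and $a,b\in V(H)-V(K)$ are distinct, then $K$ contains a path $P$ such that no component of $K-V(P)$ is adjacent to both $a$ and $b$.
\end{claim}

\begin{subproof}[Proof of Claim \ref{cl:spine}]
Let $P$ be a minimal nonempty subtree of $K$ meeting all subtrees of $K$ that are adjacent to both $a$ and $b$. Suppose that $P$ has three leaves. For each of them, some such subtree meets $P$ only in that leaf. These three subtrees are disjoint, and together with $a$, $b$, and the rest of $P$ they form a model of $K_{3,3}$. So $P$ is a path.
\end{subproof}

For $A\subseteq V(H)$, call a component of $H-A$ \emph{heavy} if it has at least three neighbors. There are at most $2\binom{|A|}{3}$ heavy components. For each heavy component $K$ of $H-(A_0\cup Z_1)$, apply Claim \ref{cl:spine} to a pair in $A_0$ containing $N(V(K))\cap A_0$, and obtain a path $P_K$. Add the ends of all these paths to $Z_1$ to form $Z_2$. Let $Z$ consist of $Z_2$ and the vertices of degree at least three in the union of all paths of $F$ between vertices of $Z_2$. Then $|Z|\leq2|Z_2|$, and each component of $F-Z$ is joined to $Z$ by at most two edges. The non-heavy components of $H-(A_0\cup Z_1)$ contain no vertex of $Z$.

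Let $A=A_0\cup Z$. A heavy component $K'$ of $H-A$ lies in one of the heavy components $K$ above. If $K'$ meets $P_K$, then both edges from $K'$ to $Z$ lie on $P_K$, and we take $K'\cap P_K$ as the spine. Otherwise $K'$ has at most one neighbor in $A_0$, and hence two edges to $Z$. We then take the path in $K'$ between these edges as the spine. In both cases, $K'$ and its edges to $A$ are covered by one ribbon with $u,v\in Z$ and $a,b\in A_0$.

For every other component of $H-A$, choose a pair $a,b\in A$ containing its neighbors, and take a spine from Claim \ref{cl:spine}. Concatenating the spines, we cover all components with the same pair by one ribbon. Both $|A|$ and the number of ribbons are $(c+2)^{O(1)}$, and we may add unused vertices and ribbons to make them equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $|V(H)|\geq2$. Take $N$ and the ribbons from Lemma \ref{lem:decompose}, where we may assume that $N=2^d$. Let $n=14|V(H)|$, and put
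\[
s_0=\max\{C_2n,4N\},\qquad s=\max\{C_0^ds_0,\ (4N)^\kappa\cdot5000Nn\}.
\]
Then $s\leq(c+2)^{O(1)}|V(H)|$. Let $G$ have tree-width at least $2C_0s$. Since $H$ is a minor of the $n\times n$-grid \cite[(1.5)]{RST}, we may assume that $G$ has no such minor. By Lemma \ref{lem:matroid}, $G$ has a well-linked set $T$ of size $C_0s$.

For $0\leq j\leq d$, a subgraph of $G$ with a well-linked set of size at least $C_0^js_0$ contains disjoint models of any $2^j$ of the ribbons, all rooted at that set. For $j=0$ this is Theorem \ref{thm:ribbon}. For $j\geq1$, take a $C_0^{j-1}s_0$-split and find half of the models in each of $G_1$ and $G_2$ by induction. Then extend the at most $4N\leq s_0$ terminal branch sets through $G_0$ to $T_0$.

Now take an $s$-split of $(G,T)$. By the above, $G_1$ contains disjoint models of all $N$ ribbons, rooted at $U_1$. In $G_2$ take a system of length $2N$ and width $5000Nn$ anchored at $U_2$. By Lemma \ref{lem:dichotomy}, every layer has a $5N$-comb. Run $5N$ wires from $U_2$ along such combs in all even layers. We obtain $N$ hubs, each adjacent to every wire. Adding one wire to each hub gives a model of $K_N$. Through $G_0$, join the $4N$ terminal branch sets to the remaining $4N$ wires by disjoint paths. Whichever wire a terminal reaches, it can be merged with any prescribed branch set of $K_N$. So $H$ is a minor of $G$.
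\end{proof}

The lower bound rests on the familiar fact that small sets in a sparse random graph span few edges.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $f(H)\geq|V(H)|-1$, we may assume that $c$ is large. Let $\gamma=20/\ln c$ and $N=\lfloor c(t-2)/\gamma\rfloor$, so $N=\Omega(|V(H)|\log c)$. Let $G$ be the random graph on $N$ vertices with edge probability $100/N$.

If $G$ has tree-width less than $N/10-1$, then a balanced separator gives two disjoint sets of size at least $N/5$ with no edge between them. This has probability at most $3^Ne^{-4N}<1/3$. For $1\leq x\leq N/c$, the probability that some $x$ vertices span at least $(1+\gamma)x$ edges is at most
\[
\left(\frac{eN}{x}\right)^x\left(\frac{50ex}{N}\right)^{(1+\gamma)x}\leq\left(50e^2\left(\frac{50e}{c}\right)^\gamma\right)^x\leq4^{-x}.
\]
So we can choose $G$ such that none of these events occurs.

Suppose that $H$ is a minor of $G$. Then some model of $K_{2,t}$ has $x\leq N/c$ vertices. It spans at least $x+t-2\geq(1+\gamma)x$ edges, a contradiction. Hence $f(H)>N/10-1$.
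\end{proof}

\section{Wheels}\label{sec:wheels}

The \emph{$k$-wheel} consists of a cycle of length $k$ and a vertex adjacent to the whole cycle. It has $k+1$ vertices, so Theorem \ref{thm:wheel} is a consequence of the next result.

\begin{theorem}
Let $k$ be sufficiently large and let $s=\lceil4k^{2/3}\rceil$. Every graph $G$ of tree-width at least $k+4s$ contains the $k$-wheel as a minor.
\end{theorem}

\begin{proof}
Suppose not, and take a haven $\beta$ of order $k+4s+1$. Apply Lemma \ref{lem:grow} to a path on $k+3s$ vertices, with its root assigned to a vertex of $\beta(\emptyset)$. We obtain a tight set $X$, ordered along the path. Let $A$ be its first $s$ vertices, $B$ its last $s$ vertices, and $Y$ the other $k+s$ vertices. Put $M=\beta(X)$, $L=N(A)\cap M$, and $R=N(B)\cap M$. Any $L$--$R$ path in $G[M]$ closes the model into a model of a cycle that includes the branch sets of all of $Y$. Hence:
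\begin{itemize}
\item[$(*)$] If a connected set $Q\subseteq M$ avoids some $L$--$R$ path in $G[M]$, then more than $s$ vertices of $Y$ have no neighbor in $Q$.
\end{itemize}
A vertex of $Y$ is \emph{private} to a subset of $M$ if all its neighbors in $M$ lie in that subset. Since $X=N(M)$, no vertex is private to two disjoint sets.

By Lemma \ref{lem:tight}(2), $G[M]$ has $s$ disjoint $L$--$R$ paths. Partition $M$ into the corresponding cells, and let $\Theta$ be a spanning tree of the cell graph. By $(*)$, each leaf cell has more than $s$ private vertices. So $\Theta$ has fewer than $\lambda=(k+s)/s$ leaves.

Let $m=\lceil5k/s\rceil+3$. The vertices of degree two in $\Theta$ contain at least $(s-2\lambda)/(3m)-2\lambda$ disjoint paths on $3m$ vertices. This number exceeds $\lambda$, because $\lambda\sim\frac14k^{1/3}$ and $m\sim\frac54k^{1/3}$. So for one of these paths $I$, the union $K$ of its cells has at most $s$ private vertices. Let $D_1,D_2$ be the unions of the cells in the two components of $\Theta-V(I)$. All but at most $s$ vertices of $Y$ have a neighbor in $D_1\cup D_2$. By $(*)$, the sets $D_1$ and $D_2$ are not adjacent, and in $G[K]$ every $L$--$R$ path meets every $N(D_1)$--$N(D_2)$ path.

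Each $D_j$ contains a leaf cell and so has $s$ private vertices. Applying Lemma \ref{lem:tight}(2) to these two sets of private vertices gives $s$ disjoint $D_1$--$D_2$ paths in $G[M]$, whose interiors lie in $K$. Also, $G[K]$ has $3m$ disjoint $L$--$R$ paths. By Lemma \ref{lem:grid}, $G$ has a grid minor with rows $1,\dots,m$ and columns $0,\dots,3t+1$, where $t=\lfloor s/9\rfloor-1$.

In this grid, let $Q$ consist of row $1$ and the top $m-2$ vertices of each column $3j-1$, for $1\leq j\leq t$. Form a cycle disjoint from $Q$ as follows. Go up column $0$ from row $m$ to row $2$. For $j=1,\dots,t$, move to column $3j-2$, go down to row $m-1$, cross to column $3j$, and go up to row $2$. Then move to column $3t+1$, go down, and return along row $m$. The connected set $Q$ has at least $2t(m-3)\geq(\frac{10}{9}-o(1))k\geq k$ neighbors on this cycle. So $G$ contains the $k$-wheel as a minor, a contradiction.
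\end{proof}

\end{document}
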